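\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wD}{\widetilde{\mathcal{D}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vect}

\title{Isometries and Adams operations on higher arithmetic K-theory}
\author{Claude}
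\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feliu's theorem that the rational higher arithmetic $K$-groups of a proper arithmetic variety, in the sense of Takeda or of Deligne and Soul\'e, carry Adams operations. A hermitian vector bundle on such a variety has only finitely many isometries, so rational $K$-theory can be computed modulo isometry and orthogonal sum. The operations are then given by the Newton polynomials in the exterior powers, applied to transgression bundles. They commute strictly with the regulator of Burgos and Wang.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the operations on the $K$-groups of higher arithmetic intersection theory. Let $X$ be a proper arithmetic variety over $\Z$. The group $\hK_0(X)$ of Gillet and Soul\'e \cite{GS} has two extensions to higher degree, both built on the representative ``$\ch$'' of the Beilinson regulator due to Burgos and Wang \cite{BW}. The groups $\hK_n(X)$ proposed by Deligne and Soul\'e come from its homotopy fiber. The groups $\hK^T_n(X)$ of Takeda \cite{Ta} contain them, and are extensions of $K_n(X)$ by groups of differential forms.

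In \cite{Fe}, Feliu constructed Adams operations on $\hK_n(X)_\Q$ and $\hK^T_n(X)_\Q$ from a chain morphism that commutes strictly with ``$\ch$''. Her method is to transgress a cube of bundles to $X\times(\P^1)^n$ and to operate there. The difficulty is that a direct sum of bundles is not a sum of chains, so that the operations are additive only up to a system of higher homotopies. These homotopies are built from Koszul complexes in \cite{Fe2}. In \cite{Fe} they are rescaled, and their Bott-Chern forms are shown to vanish. Later, Scholbach \cite{Sc} described $\hK_n(X)$ for smooth $X$ by Arakelov motivic cohomology and decomposed it rationally into Adams eigenspaces. His method does not cover Takeda's groups, which are not homotopy invariant.

We keep Feliu's idea of operating on $X\times(\P^1)^n$, and show that the homotopies are unnecessary. \emph{The isometry group of a hermitian bundle on $X$ is finite}, hence has no rational homology. One can therefore identify isometric objects and turn orthogonal sums into sums without changing rational $K$-theory. After this, the Newton polynomial $\psi^k$ in the exterior powers is strictly additive. A class in $\hK_n^T(X)_\Q$ is represented by a virtual hermitian bundle $w$ on $X\times(\P^1)^n$ and a form $\sum\omega_p$, and its $k$-th Adams operation is
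$$\Psi^k\Big(w,\ \sum\omega_p\Big)=\Big(\psi^kw,\ \sum k^p\omega_p\Big).$$

Two other ideas come from earlier work. Grayson \cite{Gr} compared direct sum $K$-theory with $K$-theory by deforming exact sequences to split ones, and Lemma \ref{deform} is a hermitian version of that device. Levine \cite{Le} represented higher $K$-classes by virtual bundles on doubles of affine cubes, and Takeda \cite{Ta2} carried this over to arithmetic $K$-groups; Lemma \ref{pairs} plays a similar role here.

No result of \cite{Fe} or \cite{Fe2} is used. Apart from the foundations in \cite{BW} and \cite{Ta}, we quote only general facts on algebraic $K$-theory, none of which involves metrics or the regulator. The main ones are the group completion theorem, the projective bundle theorem, and the existence of Adams operations on the rational $K$-theory spectrum.

\vspace{0.3cm}
The first two sections recall the regulator and the arithmetic $K$-groups. In the third we describe these groups, tensored by $\Q$, in terms of hermitian bundles on products of projective lines. The operations are constructed in the last section, where the main results are Theorems \ref{chain} and \ref{main}.

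\vspace{0.3cm}
\textbf{Notation.} A proper arithmetic variety is a regular scheme, flat and proper over $\Z$. The letters $X$ and $Y$ denote such varieties. We put $M_\Q=M\otimes\Q$. If $\D^*(X,p)$ is the real Deligne complex of differential forms with twist $p$, we write
$$\D_n(X)=\bigoplus_{p\geq0}\D^{2p-n}(X,p),\qquad \wD_n(X)=\D_n(X)/\im d_\D,$$
and we let $\Psi^k$ act on the $p$-th summand by $k^p$, with $0^0=1$. We identify the homotopy theory of rational spectra with that of complexes of $\Q$-vector spaces. Pull-back of bundles is made strictly functorial in the usual way.

\section{Higher Bott-Chern forms}

We review the construction of Burgos and Wang, noting that it only sees bundles up to isometry and orthogonal sum.

\subsection{Hermitian bundles up to isometry}
A hermitian bundle on $Y$ is a vector bundle with a smooth metric over $Y(\C)$, invariant under complex conjugation. Let $\hS_\cdot(Y)$ be the Waldhausen simplicial set of hermitian bundles, so that $K_n(Y)=\pi_{n+1}|\hS_\cdot(Y)|$. A $q$-simplex is a diagram $E=(E_{ij})_{0\le i\le j\le q}$ with $E_{ii}=0$ and with short exact sequences $E_{ij}\to E_{il}\to E_{jl}$. The metrics of the entries are unrelated.

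An \emph{isometry} of simplices is an isomorphism of diagrams, defined over $Y$, that preserves all the metrics. Let $\U_q(Y)$ be the groupoid of $q$-simplices and isometries. Let $G_q(Y)$ be its Grothendieck group with respect to orthogonal sum, tensored by $\Q$. Then $G_\cdot(Y)$ is a simplicial vector space with $G_0(Y)=0$. Its normalized complex, shifted by one, is
$$A_n(Y)=\bigcap_{i\geq1}\ker\partial_i\subset G_{n+1}(Y),\qquad d=-\partial_0 .$$
There is a natural projection $G_{n+1}(Y)\to A_n(Y)$ whose kernel is spanned by the degenerate simplices. We put
$$R(Y)=A_0(Y).$$
This is the $\Q$-algebra of hermitian bundles modulo isometry and orthogonal sum. It acts on $A_*(Y)$ by tensor product.

\subsection{Products of projective lines}
Let $X_m=X\times(\P^1)^m$, with coordinates $z_i=x_i/y_i$. Denote by $\delta_i^0$ and $\delta_i^\infty$ the restrictions to the faces $z_i=0$ and $z_i=\infty$, and by $\sigma_i$ the pull-back along the projection that forgets $z_i$. Put $\delta=\sum_i(-1)^i(\delta_i^\infty-\delta_i^0)$.

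Let $C_*$ be a presheaf of complexes on the diagram formed by the $X_m$, their faces and their projections. We define a complex
$$C^\P_r(X)=\bigoplus_{n+m=r}C_n(X_m)\Big/\sum_i\im\sigma_i,\qquad\text{with differential }\ \delta+(-1)^md .$$
The terms with $m=0$ form the subcomplex $C_*(X)$. The quotient by $\sum\im\sigma_i$ is isomorphic to the image of the idempotent $\prod_i(1-\sigma_i\delta_i^\infty)$, so it commutes with homology. Filtering by $m$, we see that $C\mapsto C^\P_*(X)$ preserves quasi-isomorphisms. Regarding $R$ as a complex in degree zero, we get inclusions
$$A_*(X)\subset A_*^\P(X)\supset R_*^\P(X).$$

For a hermitian bundle $E$ on $X_m$ with curvature $-\Omega$, put
$$\ch(E)=\int_{(\P^1)^m}\Tr(e^{\Omega})\wedge W_m\in\D_m(X).$$
Here $W_m$ is Wang's form, with the normalizing constant included, and $W_0=1$. The $(p,p)$-part of $\Tr(e^\Omega)$ gives the component of twist $p$, and $d_\D\ch=\ch\delta$; see \cite[\S6]{BW}.

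Each term of $W_m$ depends on $z_i$ through exactly one factor, which is $\log|z_i|^2$, $dz_i/z_i$ or $d\bar z_i/\bar z_i$. Thus $z_i\mapsto1/z_i$ changes the sign of $W_m$. As in \cite{Ta}, we deduce that
\begin{equation}\label{odd}
\ch(w)=0\quad\text{if $w\in R(X_m)$ is invariant under $z_i\mapsto 1/z_i$ for some $i$.}
\end{equation}
This applies to the image of $\sigma_i$, so we have a chain morphism $\ch:R^\P_*(X)\to\D_*(X)$.

\subsection{The transgression morphism}
A hermitian $n$-cube is a diagram of hermitian bundles indexed by $\{0,1,2\}^n$ and short exact in each direction. Let $\partial_i^l$ be its faces, and put $d_i=\partial_i^0-\partial_i^1+\partial_i^2$ and $d=\sum(-1)^id_i$. The regulator is built from three constructions \cite[\S\S3--4]{BW}, all compatible with pull-backs, isometries and orthogonal sums.
\begin{itemize}
\item[$\rhd$] The map $\Cub$ sends $(n+1)$-simplices to $n$-cubes. One has $\partial_1^2\Cub=\Cub\partial_0$, and each of the other maps $\partial_i^l\Cub$ factors through some $\partial_j$ with $j\ge1$. Hence $d\Cub=\Cub d$ on normalized chains.
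\item[$\rhd$] The map $\lambda=\lambda_n\cdots\lambda_1$ produces cubes whose quotients carry the induced metrics. If a cube is written $E^0\to E^1\to E^2$ in direction $i$, and $Q$ is $E^2$ with the quotient metric, its image by $\lambda_i$ is
$$(E^0\to E^1\to Q)+(E^2\to Q\to0).$$
Thus $d_i\lambda_i=d_i$, and $\lambda_i$ commutes with the faces in the other directions. Hence $d\lambda=\lambda d$.
\item[$\rhd$] The transgression $\tr_n$ sends an $n$-cube $E$ on $Y$ with induced metrics to a hermitian bundle on $Y\times(\P^1)^n$. Its restrictions to $z_i=0$ and $z_i=\infty$ are isometric to $\tr_{n-1}\partial_i^1E$ and $\tr_{n-1}\partial_i^0E\oplus\tr_{n-1}\partial_i^2E$.
\end{itemize}
The composition $\tau=\tr_n\circ\lambda\circ\Cub$ therefore gives maps, natural in $Y$,
\begin{equation}\label{tau}
\tau:A_n(Y)\to R(Y\times(\P^1)^n),\qquad \delta\tau=\tau d,\qquad \tau=\mathrm{id}\ \text{ for }n=0 .
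\end{equation}
The variant with kernels in place of quotients, used in \cite{Fe}, satisfies \eqref{tau} for the same reasons, and all that follows applies to it too.

The Burgos-Wang form of a simplex $E$ is $\ch(\tr_n\lambda\Cub E)$. It vanishes on degenerate simplices \cite[Theorem 4.4]{Ta}. Thus, on the cellular chains of $|\hS_\cdot(X)|$, the regulator is the composition
$$C_{n+1}(|\hS_\cdot(X)|)\longrightarrow A_n(X)\xrightarrow{\ \tau\ }R_n^\P(X)\xrightarrow{\ \ch\ }\D_n(X).$$

\section{Higher arithmetic K-groups}

\subsection{Takeda's groups}
A pointed cellular map $f:S^{n+1}\to|\hS_\cdot(X)|$ determines a cycle $\langle f\rangle\in A_n(X)$. A pointed cellular homotopy from $f$ to $f'$ determines a chain $c\in A_{n+1}(X)$, which we orient so that $dc=\langle f\rangle-\langle f'\rangle$. The group $\hK^T_n(X)$ consists of the pairs $(f,\omega)$ with $\omega\in\wD_{n+1}(X)$, modulo the relations
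$$(f,\omega)\sim(f',\omega+\ch\tau c).$$
Pairs are added componentwise, the maps being added as in $\pi_{n+1}$. Other conventions differ by the sign of $\omega$, which plays no role below. By \cite{Ta} there is an exact sequence
\begin{equation}\label{takeda}
K_{n+1}(X)\xrightarrow{\ch}\wD_{n+1}(X)\xrightarrow{a}\hK_n^T(X)\xrightarrow{\zeta}K_n(X)\to0,
\end{equation}
where $a(\omega)=(0,\omega)$ and $\zeta(f,\omega)=[f]$. There is also a characteristic form
$$\ch:\hK_n^T(X)\to\D_n(X),\qquad(f,\omega)\mapsto\ch\tau\langle f\rangle+d_\D\omega .$$
Sending a hermitian bundle to the loop that it defines identifies the group $\hK_0(X)$ of \cite{GS} with $\hK^T_0(X)$.

\subsection{The Deligne-Soul\'e groups}
For $n\geq1$, the group $\hK_n(X)$ is the $(n+1)$-st homotopy group of the homotopy fiber of the regulator on $|\hS_\cdot(X)|$. By \cite[Corollary 4.9]{Ta} there is a canonical isomorphism
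\begin{equation}\label{DS}
\hK_n(X)\cong\ker\big(\ch:\hK^T_n(X)\to\D_n(X)\big).
\end{equation}
Under it, the maps $H_{n+1}(\D_*(X))\to\hK_n(X)\to K_n(X)$ of the fiber sequence are, up to sign, the restrictions of $a$ and $\zeta$.

\section{Rational K-groups and hermitian bundles}

In this section we show that no information on $\hK_n^T(X)_\Q$ is lost by passing to the complex $R^\P_*(X)$.

\subsection{Finiteness of isometry groups}

\begin{lmm}\label{finite}
Every object of $\U_q(Y)$ has a finite automorphism group.
\end{lmm}
\begin{proof}
It suffices to treat a single bundle $E$. The group $\End(E)$ is finitely generated because $Y$ is proper, and torsion free because $Y$ is flat. It is therefore discrete in the finite dimensional space $\End(E)\otimes\C=\End(E_\C)$. The supremum over $Y(\C)$ of the operator norm is a norm on this space, and the isometries lie in its unit ball.
\end{proof}

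Let $\bK(Y)$ be the $K$-theory spectrum, let $\Vect(Y)$ be the nerve of the groupoid of vector bundles, and let $e:\Sigma^\infty_+\Vect(Y)\to\bK(Y)$ be the canonical map. Let $L(Y)$ be the $\Q$-vector space with basis the isometry classes of hermitian bundles. By Lemma \ref{finite}, the rationalization of $\Sigma^\infty_+|\U_1(Y)|$ is $L(Y)$, placed in degree zero. Forgetting the metrics, we obtain $e:L(Y)\to\bK(Y)_\Q$.

\begin{prp}\label{model}
There is an equivalence of presheaves $\bK_\Q\simeq A_*$ on proper arithmetic varieties. It sends $[f]\in K_n(Y)$ to the class of $\langle f\rangle$, and identifies $e$ with the obvious map $L\to R\subset A_*$.
\end{prp}
\begin{proof}
Let $iS_q(Y)$ be the groupoid of $q$-simplices without metrics and all their isomorphisms. The forgetful map $|\U_\cdot(Y)|\to|iS_\cdot(Y)|$ is a weak equivalence. Indeed, in degree $j$ of the nerves it is the map of Waldhausen simplicial sets induced by the functor from strings of $j$ isometries to strings of $j$ isomorphisms. In both of these categories the morphisms are all commutative ladders of bundle maps. So the functor is an equivalence of exact categories, and \cite[Lemma 1.4.1]{Wa} applies.

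Write $\bB$ for Segal's spectrum of a symmetric monoidal groupoid \cite{Se}. The spectrum that direct sum attaches to $|iS_\cdot(Y)|$ is $\Sigma\bK(Y)$ \cite[\S1.5]{Wa}, and Segal's construction commutes with realization. Hence
$$\Sigma\bK(Y)\simeq\big|\,q\mapsto\bB\U_q(Y)\,\big| .$$
By the group completion theorem \cite{MS}, the rational homology of $\Omega^\infty\bB\U_q(Y)$ is the localization of $H_*(|\U_q(Y)|,\Q)$ at $\pi_0$. By Lemma \ref{finite} it vanishes in positive degrees. The higher homotopy groups of this infinite loop space are then torsion, so truncation is a natural equivalence from $\bB\U_q(Y)_\Q$ to $G_q(Y)$.

Thus $\Sigma\bK(Y)_\Q$ is the realization of $G_\cdot(Y)$, that is, its normalized complex. These maps send a simplex to its class in $G_q(Y)$, and $e$ is induced by the inclusion of the $1$-simplices. This gives the last two assertions.
\end{proof}

\subsection{Deformation to degenerate simplices}

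\begin{lmm}\label{deform}
For $n\geq1$ there is a linear map $u:A_n(Y)\to A_n(Y\times\P^1)$, natural in $Y$, such that $\delta^0u=\mathrm{id}$ and $\delta^\infty u=0$.
\end{lmm}
\begin{proof}
Let $E$ be an $(n+1)$-simplex. The hermitian simplices $E'=s_n\partial_{n+1}E$ and $E''=s_0^{\,n}(E_{n,n+1})$ are degenerate, since $n\ge1$. There is an exact sequence of diagrams
$$0\to E'\to E\xrightarrow{g}E''\to0 .$$
It is $E_{i,n}\to E_{i,n+1}\to E_{n,n+1}$ at the entries $(i,n+1)$ with $i\le n$, and $E_{ij}=E_{ij}\to0$ at the others.

Let $h$ be the metric of an entry of $E$, and let $\pi$ be the orthogonal projection onto the corresponding entry of $E'$. The metric $h'(v)=\|\pi v\|^2_{E'}+\|gv\|^2_{E''}$ restricts to the given metric of $E'$. Give the pull-back of $E$ to $Y\times\P^1$ the metrics
$$\frac{|y|^2h+|x|^2h'}{|x|^2+|y|^2},$$
give $\mathcal O(1)$ the Fubini-Study metric, and put
$$uE=\ker\big(E(1)\oplus E''(1)\to E''(2)\big),\qquad(v,v'')\mapsto x\,g(v)-y\,v'',$$
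with the induced metrics. The map is surjective in each entry, so $uE$ is a simplex and its formation commutes with base change. At $x=0$ it is isometric to $E$, and at $y=0$ to the orthogonal sum $E'\oplus E''$.

The construction respects isometries and orthogonal sums, so it defines a map $G_{n+1}(Y)\to G_{n+1}(Y\times\P^1)$. Restrict this map to $A_n(Y)$ and project to $A_n(Y\times\P^1)$. The projection commutes with restriction to the fibers, and it kills $E'$ and $E''$.
\end{proof}

We apply the lemma to $Y=X_m$, placing the new coordinate first. By naturality, $u$ preserves $\sum\im\sigma_i$, and
\begin{equation}\label{contract}
\delta u+u\delta=\mathrm{id}\qquad\text{on }A_n(X_m),\quad n\geq1 .
\end{equation}
We also apply $\tau$ to $Y=X_m$, placing the new coordinates last. By \eqref{tau}, this gives a chain morphism $\tau:A^\P_*(X)\to R^\P_*(X)$ which is the identity on $R^\P_*(X)$.

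\begin{prp}\label{inject}
The map $\tau:K_n(X)_\Q\to H_n(R^\P_*(X))$ is injective, and these two groups have the same image in $H_n(\D_*(X))$.
\end{prp}
\begin{proof}
By \eqref{contract}, the rows of the double complex $A^\P_*(X)/R^\P_*(X)$ are exact. So the inclusion of $R^\P_*(X)$ in $A^\P_*(X)$ is a quasi-isomorphism, and hence so is its retraction $\tau$.

Let $\xi_i\in R(X_m)$ be the pull-back of $[\mathcal O(1)]-1$ from the $i$-th line. The product $\xi_1\cdots\xi_m$ vanishes on every face, so $c\mapsto\xi_1\cdots\xi_m\,c$ defines a chain morphism
\begin{equation}\label{theta}
\bigoplus_{m\geq0}\big(A_{*-m}(X),(-1)^md\big)\longrightarrow A^\P_*(X).
\end{equation}
The projective bundle theorem \cite[\S8]{Qu} gives
$$K_*(X_m)=\bigoplus_{I\subset\{1,\dots,m\}}K_*(X)\prod_{i\in I}\xi_i ,$$
and $\sum\im\sigma_i$ is the sum of the terms with $I\ne\{1,\dots,m\}$. By Proposition \ref{model}, the map \eqref{theta} is a quasi-isomorphism on each column, and hence a quasi-isomorphism.

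It follows that $H_n(R^\P_*(X))\cong\bigoplus_mK_{n-m}(X)_\Q$, the summand $m=0$ being embedded by $\tau$. For $m>0$ the element $\tau(\xi_1\cdots\xi_m\,c)$ is invariant under $z_1\mapsto1/z_1$, because $\xi_1$ is invariant and $\tau$ is natural. By \eqref{odd} it is killed by $\ch$.
\end{proof}

\begin{lmm}\label{pairs}
Let $\alpha\in K_n(X)_\Q$. Some positive multiple of $\alpha$ is represented in $A^\P_*(X)$ by $[V]-[V']$, where $V$ and $V'$ are hermitian bundles on $X_n$ whose restrictions to each of the $2n$ faces are isometric.
\end{lmm}
\begin{proof}
Represent $\alpha$ by a cycle $c_0\in A_n(X)$, and put
$$c_{m+1}=du\,c_m\in A_{n-m-1}(X_{m+1}),\qquad 0\le m<n .$$
Every $c_m$ satisfies $dc_m=0$. The faces of $c_{m+1}$ are $dc_m$, $0$, and the images by $du$ of the faces of $c_m$. By induction they all vanish. The boundary of $uc_m$ in $A^\P_*(X)$ is then $c_m\pm c_{m+1}$, by \eqref{contract}. So $\alpha$ is represented by $\pm c_n\in R(X_n)$, all of whose faces are zero.

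A positive multiple of this element has the form $[V]-[V']$, where $V$ and $V'$ have the same class on each face already before tensoring by $\Q$. Thus for each face $\phi$ there is a hermitian bundle $H_\phi$ on $\phi$ such that $V|_\phi\oplus H_\phi$ and $V'|_\phi\oplus H_\phi$ are isometric. Pull each $H_\phi$ back along the projection $X_n\to\phi$, and add all these bundles to both $V$ and $V'$.
\end{proof}

\subsection{Takeda's groups with rational coefficients}
Define
$$\widehat H_n(X)=\frac{\{(w,\omega)\in R^\P_n(X)\oplus\wD_{n+1}(X)\ :\ \delta w=0\}}{\{(\delta v,-\ch v)\ :\ v\in R^\P_{n+1}(X)\}} .$$
In the terminology of \cite{Fe}, this is a modified homology group of $R^\P_*(X)$.

\begin{crl}\label{embed}
The map $(f,\omega)\mapsto(\tau\langle f\rangle,\omega)$ identifies $\hK_n^T(X)_\Q$ with the subspace of $\widehat H_n(X)$ formed by the classes $(w,\omega)$ with $[w]\in\tau(K_n(X)_\Q)$.
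\end{crl}
\begin{proof}
The map is additive and respects the defining relations. Its image contains all the classes $(0,\omega)$ and projects onto $\tau(K_n(X)_\Q)$, so it is the stated subspace.

Since $\tau$ is injective on $K_n(X)_\Q$, an element of the kernel is killed by $\zeta$, and so has the form $a(\omega)$. The vanishing of $(0,\omega)$ means that $\omega$ lies in the image of $H_{n+1}(R^\P_*(X))$. By Proposition \ref{inject} it lies in the image of $K_{n+1}(X)_\Q$. Hence $a(\omega)=0$ by \eqref{takeda}.
\end{proof}

\section{Adams operations}

For $k\geq1$, let $\psi^k=N_k(\Lambda^1,\dots,\Lambda^k)$, where $N_k$ is the $k$-th Newton polynomial. We regard $\psi^k$ as a formal integral combination of functors $E\mapsto\Lambda^{i_1}E\otimes\dots\otimes\Lambda^{i_r}E$.

\subsection{Adams operations on algebraic $K$-theory}
We use the operations of \cite{So} and \cite{GS2} in the following form.

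\begin{thm}[Riou \cite{Ri}]\label{riou}
Let $k\geq1$. In the homotopy category of presheaves of spectra on smooth $X$-schemes, there is an endomorphism $\Psi^k$ of $\bK_\Q$ that induces the Adams operations on the rational $K$-groups. It satisfies $\Psi^k\circ e=e\circ\psi^k$ on $\Sigma^\infty_+\Vect$.
\end{thm}

The endomorphism is that of \cite[Definition 5.3.2]{Ri}. For the comparison with Soul\'e's operations see \cite[\S3]{Ri}, and for the underlying presheaf of spectra see \cite[\S2]{Ci}. The identity is an instance of the principle of \cite[\S1.2]{Ri}. Namely, $\bK_\Q$ is homotopy invariant and satisfies Nisnevich descent, so $\Vect$ may be replaced by the disjoint union of the infinite Grassmannians \cite[\S4, Proposition 3.7]{MV}. Restriction between finite Grassmannians is surjective on $K_1$. By the Milnor sequence, a map to $\bK_\Q$ is then determined by its values in $K_0(-)_\Q$ on the tautological bundles. There the identity is the definition of $\Psi^k$.

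For $k=0$, the operation $\Psi^0$ is the rank on $K_0$ and is zero on the higher groups.

\subsection{Adams operations and the regulator}
Give $\Lambda^iE$ the metric for which the wedge products of an orthonormal basis are orthonormal. Then $\psi^k$ acts on $L(Y)$, naturally in $Y$. In $R(Y)[[t]]$ we have
\begin{equation}\label{newton}
\sum_{k\geq1}(-1)^{k-1}\psi^k(E)\,t^k=t\frac{d}{dt}\log\sum_{i\geq0}[\Lambda^iE]\,t^i .
\end{equation}
The canonical isomorphism $\Lambda^i(E\oplus E')\cong\bigoplus_j\Lambda^jE\otimes\Lambda^{i-j}E'$ is an isometry, so the right-hand side is additive in $E$. Hence $\psi^k$ descends to a natural linear endomorphism of $R(Y)$, and defines a chain endomorphism of $R^\P_*(X)$. We let $\psi^0(E)$ be the trivial hermitian bundle of the same rank as $E$.

\begin{thm}\label{chain}
For every $k\geq0$ the following diagrams commute:
$$\xymatrix{R^\P_*(X)\ar[r]^{\ch}\ar[d]_{\psi^k}&\D_*(X)\ar[d]^{\Psi^k}\\R^\P_*(X)\ar[r]^{\ch}&\D_*(X),}\qquad\qquad
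\xymatrix{K_n(X)_\Q\ar[r]^-{\tau}\ar[d]_{\Psi^k}&H_n(R^\P_*(X))\ar[d]^{\psi^k}\\K_n(X)_\Q\ar[r]^-{\tau}&H_n(R^\P_*(X)).}$$
Thus the chain morphism $\psi^k\tau:A_*(X)\to R^\P_*(X)$ represents the $k$-th Adams operation and commutes strictly with the regulator.
\end{thm}
\begin{proof}
The case $k=0$ is clear, since a bundle pulled back from $X$ is zero in $R^\P_m(X)$ for $m>0$. Let $k\geq1$.

The Chern character form is a ring morphism on $R(X_m)$. If $E$ has curvature $-\Omega$, it sends $\sum[\Lambda^iE]t^i$ to $\det(1+te^\Omega)$. By \eqref{newton} it sends $\psi^kE$ to $\Tr(e^{k\Omega})$, whose $(p,p)$-part is $k^p$ times that of $\Tr(e^\Omega)$. Integrating against $W_m$ gives the first square.

By Proposition \ref{model} and Theorem \ref{riou}, $\Psi^k$ is an endomorphism of $A_*$ in the derived category of presheaves on the $X_m$, and $\Psi^ke=e\psi^k$ as morphisms $L\to A_*$. Since $C\mapsto C^\P_*(X)$ preserves quasi-isomorphisms, $\Psi^k$ acts on $H_n(A^\P_*(X))$, extending its action on $K_n(X)_\Q$. Moreover, $\Psi^ke=e\psi^k$ holds on $H_n(L^\P_*(X))$.

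Let $\alpha\in K_n(X)_\Q$. After passing to a multiple, we may represent it by $w=[V]-[V']$ as in Lemma \ref{pairs}. Since $V$ and $V'$ have isometric faces, their formal difference $\ell$ is a cycle of $L^\P_*(X)$, and $e\ell=w$. In $H_n(A^\P_*(X))$ we therefore have
$$\alpha=[w],\qquad\Psi^k\alpha=\Psi^k[e\ell]=[e\psi^k\ell]=[\psi^kw].$$
Now apply $\tau$, which is the identity on $R^\P_*(X)$. We get $\tau\Psi^k\alpha=[\psi^kw]=\psi^k\tau\alpha$.
\end{proof}

\begin{rem}
Theorem \ref{chain} can be put in the shape of the commutative square of \cite{Fe}. As source one may take the normalized complex of hermitian cubes, on which $\psi^k\circ\tr\circ\lambda$ is already defined. As target one may take the cone of the composition of $\tau$ with the part $m>0$ of \eqref{theta}. This cone has homology $K_*(X)_\Q$, and ``$\ch$'' extends to it by zero.
\end{rem}

\subsection{Adams operations on higher arithmetic $K$-theory}

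\begin{thm}[Adams operations]\label{main}
Let $X$ be a proper arithmetic variety over $\Z$, and let $k,n\geq0$. Under the identification of Corollary \ref{embed}, the formula
$$\Psi^k(w,\omega)=(\psi^kw,\Psi^k\omega)$$
defines an endomorphism of $\hK^T_n(X)_\Q$ with the following properties.
\begin{enumerate}[(i)]
\item It commutes with $\ch:\hK^T_n(X)_\Q\to\D_n(X)$, and the diagram
$$\xymatrix@C=20pt{K_{n+1}(X)_\Q\ar[r]^{\ch}\ar[d]_{\Psi^k}&\wD_{n+1}(X)\ar[r]^{a}\ar[d]_{\Psi^k}&\hK^T_n(X)_\Q\ar[r]^{\zeta}\ar[d]_{\Psi^k}&K_n(X)_\Q\ar[r]\ar[d]_{\Psi^k}&0\\
K_{n+1}(X)_\Q\ar[r]^{\ch}&\wD_{n+1}(X)\ar[r]^{a}&\hK^T_n(X)_\Q\ar[r]^{\zeta}&K_n(X)_\Q\ar[r]&0}$$
is commutative.
\item It restricts to the Deligne-Soul\'e group $\hK_n(X)_\Q$. There it is compatible, through $a$ and $\zeta$, with the Adams operations on Deligne cohomology and on $K_n(X)_\Q$.
\item It commutes with pull-back along morphisms of proper arithmetic varieties.
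\item For $n=0$ it is the Adams operation of Gillet and Soul\'e.
\end{enumerate}
\end{thm}
\begin{proof}
By the first square of Theorem \ref{chain}, the formula defines an endomorphism of $\widehat H_n(X)$ that commutes with $(w,\omega)\mapsto\ch w+d_\D\omega$. By the second square, it preserves the subspace $\hK^T_n(X)_\Q$ and commutes with $\zeta$. It commutes with $a$ by definition. The left square of (i) is the composition of the two squares of Theorem \ref{chain}. This proves (i), and (ii) follows from \eqref{DS}.

Statement (iii) holds because $\tau$ and $\psi^k$ are natural. For $n=0$, the operation sends the class of a hermitian bundle $E$ to $N_k(\Lambda^1E,\dots,\Lambda^kE)$ and $a(\omega)$ to $a(\Psi^k\omega)$. These are the values of the operation of \cite[\S7]{GS} on the generators of $\hK_0(X)$, which proves (iv).
\end{proof}

\medskip
\textbf{Lambda operations.}
As in \cite{Fe}, we multiply two homogeneous classes by Takeda's product if one of them has degree zero, and declare the product to be zero otherwise. This makes $\hK_*^T(X)_\Q$ and $\hK_*(X)_\Q$ commutative $\Q$-algebras. With the same convention on $K_*(X)_\Q$, the map $\zeta$ is a ring morphism.

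\begin{crl}[Pre-$\lambda$-ring]
The rings $\hK^T_*(X)_\Q$ and $\hK_*(X)_\Q$ are pre-$\lambda$-rings with Adams operations $\Psi^k$, and $\zeta$ commutes with the $\lambda$-operations.
\end{crl}
\begin{proof}
Put $\lambda_t(\alpha)=\exp\big(\sum_{k\geq1}(-1)^{k-1}\Psi^k(\alpha)t^k/k\big)$. Since the $\Psi^k$ are additive and $\Psi^1=\mathrm{id}$, we have $\lambda_t(\alpha+\beta)=\lambda_t(\alpha)\lambda_t(\beta)$ and $\lambda_t(\alpha)\equiv1+\alpha t$ modulo $t^2$. The same formula gives the $\lambda$-operations of $K_*(X)_\Q$.
\end{proof}

\begin{rem}
The compatibilities in (i), for one fixed $X$, can also be met by making choices. Take a basis $(\alpha_j)$ of $K_n(X)_\Q$ with $\alpha_j$ of Adams weight $p_j$. Since the regulator respects weights, $\alpha_j$ has a lift whose characteristic form has pure twist $p_j$. Multiply this lift by $k^{p_j}$, and send $a(\omega)$ to $a(\Psi^k\omega)$. The resulting maps depend on the lifts. The point of the construction above, as of that of \cite{Fe}, is that the operations come from a natural chain morphism. We have not compared our operations with those of \cite{Fe} for $n>0$. As in that paper, the further identities of a $\lambda$-ring are not established here.
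\end{rem}

\end{document}
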